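\documentclass[1p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\biboptions{numbers,sort&compress}
\journal{ }
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\so{\mathfrak{so}}
\def\ad{\operatorname{ad}}
\def\sgn{\operatorname{sgn}}
\def\Supp{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of simple quasifinite modules for contact superconformal algebras with $N\ne4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
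We give a short, self-contained proof of a theorem of Cai and L\"u: for $N\ne4$, a simple quasifinite module over the universal central extension of the contact superconformal algebra $\cK(N;\epsilon)$ is a highest weight module, a lowest weight module, or a quotient of a tensor module. The proof applies a Capelli identity to one odd field and then uses Nakayama's lemma. It needs neither jet modules nor the $A$-cover, and it uses no classification result for the Virasoro algebra.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

The symbols $\bZ$, $\bN$ and $\bC$ stand for the integers, the positive integers and the complex numbers, and $\overline{1,N}=\{1,\ldots,N\}$. The ground field is $\bC$. Modules and submodules over a Lie superalgebra are $\bZ_2$-graded, and the bracket of two operators is their supercommutator.

The contact superconformal algebras $\cK(N;\epsilon)$, $N\in\bN$, form one of the series of superextensions of the Witt algebra studied by Kac and van de Leur \cite{KL}. Simple quasifinite modules were classified by Mathieu \cite{Ma} for the Virasoro algebra, by Su \cite{Su} for $N=1$ (see also \cite{CLL,CL1}), and by Liu, Pei and Xia \cite{LPX} for the $N=2$ Ramond algebra. Cai and L\"u \cite[Theorem 4.5]{CL2} treated all $N\ne4$, confirming a conjecture of Mart\'inez and Zelmanov \cite{MZ} for these algebras.

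The proof in \cite{CL2} starts from the theorem of Billig and Futorny \cite{BF} that certain quadratic elements, the differentiators, annihilate every bounded module over the Witt algebra. That theorem rests on Mathieu's classification. Its extensions in \cite{CLL,CL1,CLW} are used to show that the $A$-cover of a bounded module is a jet module, and the simple jet modules are then classified. A different approach is due to Mart\'inez, Mathieu and Zelmanov \cite{MMZ}. They classify cuspidal modules by highest weight theory for all known superconformal algebras of rank at least one, including the contact algebras with $N\ge3$. For $N\geq4$, Hu and L\"u \cite{HL} realize these modules as subquotients of tensor modules.

In this paper we prove the theorem of Cai and L\"u (Theorem \ref{main}) directly from the defining brackets, for all $N\ne4$ and all $\epsilon$ at once. For a bounded module $M$ the argument has three steps.
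\begin{enumerate}
\item The modes of an odd field $G(z)$ satisfy a Capelli identity on $M$. Taking commutators shows that some product $G(z_1)\cdots G(z_k)$ is killed by a nonzero polynomial, and that the central charge is zero.
\item From the shortest such product, Nakayama's lemma gives $((t-1)^m\cK)M\ne M$ for some $m$, where $\cK=\cK(N;\epsilon)$.
\item Applied to the dual of $M$, this yields a finite dimensional module over the isotropy subalgebra of the point $t=1$ inside the completion of $M$. Frobenius reciprocity then maps a tensor module to $M$.
\end{enumerate}
The odd field is what makes the first step short: the bracket of two of its modes has a constant coefficient, so the commutators produce an algebraic relation rather than a differential one.

Several ideas come from earlier work. The tensor modules are those of \cite{CL2}, built with Nilsson's weighting functor \cite{N}. The relation in the first step is a many-variable substitute for the differentiators of \cite{BF}; formal distributions were applied to bounded modules in \cite{B,MMZ}. Simplifying an element of an ideal by repeated commutators is the method of Iyudu and Sierra \cite{IS}, and the second step is reminiscent of the local functions of Petukhov and Sierra \cite{PS}. Recent related results are the simplicity of the Virasoro enveloping algebra at nonzero central charge, due to Pham and Tan \cite{PT}, and the standard identities of \cite{SI}. The treatment of unbounded modules is the usual one, adapted from \cite{Ma,CL2}. No theorem of these papers is used below.

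Section \ref{pre} recalls the algebras and the tensor modules. The first two steps are carried out in Section \ref{bdd}, and the classification is proved in Section \ref{results}.

\section{Preliminaries}\label{pre}

Fix $N\in\bN$ with $N\ne4$, and $\epsilon\in\bZ^N$. Let $\cA=\bC[t^{\pm1}]\otimes\Lambda(N)$, with odd generators $\xi_1,\ldots,\xi_N$, and put
\[
\partial_i=\frac{\partial}{\partial\xi_i},\qquad \Delta=2-\sum_i\xi_i\partial_i,\qquad D^\epsilon=\frac{\partial}{\partial t}-\frac1{2t}\sum_i\epsilon_i\xi_i\partial_i .
\]
The Lie superalgebra $\cK=\cK(N;\epsilon)$ is a copy $\{D_f\mid f\in\cA\}$ of $\cA$ with $[D_f,D_g]=D_{\{f,g\}}$, where
\begin{equation}\label{contact}
\{f,g\}=(\Delta f)D^\epsilon(g)-D^\epsilon(f)(\Delta g)+(-1)^{|f|}\sum_it^{-\epsilon_i}\partial_i(f)\partial_i(g).
\end{equation}
For $p\in\bC[t^{\pm1}]$ write $pD_f=D_{pf}$. For $I\subseteq\overline{1,N}$, let $\xi_I$ be the product of the $\xi_i$, $i\in I$, in increasing order, and put $X_I=D_{\xi_I}$ and $\epsilon_I=\sum_{i\in I}\epsilon_i$. The elements $t^nX_I$ form a basis of $\cK$, and $[t^mX_I,t^nX_J]$ equals
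\begin{equation}\label{bracket}
\begin{cases}
0,&|I\cap J|>1,\\
(-1)^{|I|}\,t^{m+n-\epsilon_i}D_{\partial_i(\xi_I)\partial_i(\xi_J)},&I\cap J=\{i\},\\
\big((2-|I|)(n-\frac{\epsilon_J}2)-(2-|J|)(m-\frac{\epsilon_I}2)\big)\,t^{m+n-1}D_{\xi_I\xi_J},&I\cap J=\emptyset.
\end{cases}
\end{equation}
Set $L_n=t^{n+1}X_\emptyset$ and $G=X_{\{1\}}$. We grade $\cK$ by the eigenvalues of $\ad L_0$, so that $x=t^lX_I$ has degree $2l-2+|I|-\epsilon_I$ and
\begin{equation}\label{witt}
[L_n,x]=\big(\deg x-(2-|I|)n\big)\,t^nx .
\end{equation}
All degrees lie in $\Gamma$, where $\Gamma=2\bZ$ if $\epsilon=(1,\ldots,1)$ and $\Gamma=\bZ$ otherwise.

The universal central extension $\widehat\cK=\widehat\cK(N;\epsilon)$ is described in \cite{KL}. For $N>4$ it is $\cK$, and we put $C=0$ in all formulas. For $N\le3$ it is $\cK\oplus\bC C$, and a term $\gamma_I(m)C$ is added to \eqref{bracket} when $I=J$ and the two degrees have sum zero. Here $\gamma_I$ is a polynomial of degree $3-|I|$, we have $\gamma_\emptyset(m)=\frac13m(m-1)(m-2)$, and $\gamma_{\{1\}}$ has leading coefficient $\frac13$.

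A $\widehat\cK$ module $M$ is \emph{quasifinite} if it is the direct sum of finite dimensional eigenspaces $M_\lambda$ of $L_0$. It is \emph{bounded} if moreover $\sup_\lambda\dim M_\lambda<\infty$. Its support is $\Supp(M)=\{\lambda\mid M_\lambda\ne0\}$. If $M$ is simple and quasifinite, then $C$ acts as a scalar and $\Supp(M)\subseteq a+\Gamma$ for some $a\in\bC$. Such a module is a \emph{highest} (\emph{lowest}) \emph{weight module} if it contains a nonzero weight vector killed by all elements of positive (negative) degree.

Give $t-1$ order $2$ and each $\xi_i$ order $1$. For $j\ge0$ let
\[
\cK^{(j)}=\sum_{l\ge0,\ 2l+|I|\ge j+2}(t-1)^l\,\bC[t^{\pm1}]X_I .
\]
The operator $\Delta$ does not lower the order, while $\partial_i$ and $D^\epsilon$ lower it by at most $1$ and $2$ respectively. Hence $[\cK^{(i)},\cK^{(j)}]\subseteq\cK^{(i+j)}$. Put $Z=D_{t-1}$. Since $\{t-1,g\}=2(t-1)D^\epsilon(g)-\Delta g$, the operator $\ad Z$ acts on $\cK^{(j)}/\cK^{(j+1)}$ as the scalar $j$. By \eqref{bracket},
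\[
\cK^{(0)}/\cK^{(1)}\cong\bC Z\oplus\so_N,\qquad D_{t\xi_i\xi_j}\mapsto E_{ji}-E_{ij}.
\]

Let $V$ be a finite dimensional $\so_N$ module, placed in either parity, and let $a,c\in\bC$. Make $V$ a $\cK^{(0)}$ module on which $Z$ acts as $c$ and $\cK^{(1)}$ acts as zero. The \emph{tensor module} is
\begin{equation}\label{tensor}
\cF_a(V,c)=\bigoplus_{\lambda\in a+\Gamma}P/(L_0-\lambda)P,\qquad P=\mathrm{Ind}_{\cK^{(0)}}^{\cK}V .
\end{equation}
An element $x$ of degree $j$ sends the class of $u\in P$ in the summand $\lambda$ to the class of $xu$ in the summand $\lambda+j$, and $C$ acts as zero. This is the module $\cF_a(V,c)$ of \cite[Section 3.1]{CL2}. There $\cK^{(0)}$ is called $\cK_0$, and one induces from $\cK_0\ltimes\cA$ to $\cK\ltimes\cA$, which gives the same $\cK$ module $P$ by the PBW theorem.

We need two elementary lemmas.

\begin{lemma}\label{simple}
Let $V$ be a simple finite dimensional $\cK^{(0)}$ module with $\cK^{(j)}V=0$ for some $j\ge1$. Then $\cK^{(1)}V=0$. Hence $Z$ acts as a scalar and $V$ is a simple $\so_N$ module.
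\end{lemma}

\begin{proof}
The eigenvalues of $\ad Z$ on the finite dimensional space $\cK^{(1)}/\cK^{(j)}$ are positive. So $\cK^{(1)}$ kills any generalized eigenspace of $Z$ in $V$ whose eigenvalue has maximal real part. The vectors killed by the ideal $\cK^{(1)}$ thus form a nonzero submodule.
\end{proof}

\begin{lemma}\label{finite}
Let $M$ be a quasifinite $\cK$ module with $\Supp(M)\subseteq a+\bZ$. Let $S$ be a commutative algebra, and let $h\in S[t]$ be monic with invertible constant term. Then
\[
Q=(S\otimes M)\big/(h\cK)(S\otimes M)
\]
is a finitely generated $S$ module.
\end{lemma}

\begin{proof}
Write $h=\sum_{i=0}^nh_it^i$. For $v\in M_\lambda$, applying $hL_0$ and $t^{-n}hL_0$ gives the relations
\[
\lambda h_0v+\sum_{i>0}h_iL_iv=0,\qquad \lambda v+\sum_{i<n}h_iL_{i-n}v=0
\]
in $Q$. If $\operatorname{Re}\lambda<-n$, the first expresses $v$ through vectors of weights $\lambda+2,\ldots,\lambda+2n$. If $\operatorname{Re}\lambda>n$, the second expresses $v$ through vectors of weights $\lambda-2,\ldots,\lambda-2n$. By induction, $Q$ is generated by the finitely many $M_\lambda$ with $|\operatorname{Re}\lambda|\le n$.
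\end{proof}

\section{Bounded modules}\label{bdd}

In this section $M$ is a nonzero bounded $\widehat\cK$ module with $\Supp(M)\subseteq a+\bZ$, on which $C$ acts as a scalar. We do not assume that $M$ is simple.

\subsection{Fields}

For $x\in\cK$ define the field
\[
x(z)=\sum_{n\in\bZ}(t^nx)z^{-n}\in\operatorname{End}(M)[[z^{\pm1}]].
\]
Then $p(z)x(z)=(px)(z)$ for $p\in\bC[t^{\pm1}]$. We only multiply fields in distinct variables, so all products are defined.

Let $S_k=\bC[z_1^{\pm1},\ldots,z_k^{\pm1}]$. For series $A,B$ in $z_1,\ldots,z_k$ with coefficients in $\operatorname{End}(M)$, write
\[
A\equiv B\quad\text{if}\quad p\,(A-B)=0\ \text{ for some nonzero }p\in S_k .
\]
Since $S_k$ is a domain, such relations can be added, and nonzero factors from $S_k$ can be cancelled. They are preserved by multiplication with a field in another variable. They are also preserved by $\ad y$ for $y=\sum_js_j\otimes x_j\in S_k\otimes\cK$, where $[y,A]=\sum_js_j[x_j,A]$.

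\begin{lemma}\label{rules}
Let $z$ be one of $z_1,\ldots,z_k$. Let $q\in S_k[t^{\pm1}]$, and let $q(z)$ be its value at $t=z$.
\begin{enumerate}
\item $[(t-z)^4qX_I,X_J(z)]=0$. Consequently $[X_I(z_i),X_J(z_j)]\equiv0$ for $i\ne j$.
\item $[(t-z)qX_I,X_\emptyset(z)]=(|I|-4)\,q(z)X_I(z)$ for $I\ne\emptyset$.
\item $[(t-z)^2qG,G(z)]=\frac23z^{1-\epsilon_1}q(z)C$.
\item If $C$ acts as zero and $i\notin I$, then $[qX_{\{i\}},X_{I\cup\{i\}}(z)]=\pm z^{-\epsilon_i}q(z)X_I(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may take $q=t^m$. Put $b(m,n)=[t^mX_I,t^nX_J]$, so that $[t^mX_I,X_J(z)]=\sum_nb(m,n)z^{-n}$. Multiplying $t^m$ by $t-z$ replaces $b(m,n)$ by the difference $b(m+1,n)-b(m,n+1)$.

For fixed $m+n$, the function $b(m,n)$ is a polynomial in $m$ of degree at most $3$. This gives the identity in (1), and hence $(z_i-z_j)^4[X_I(z_i),X_J(z_j)]=0$. In case (2) the polynomial has degree at most $1$, and the coefficient of $m$ is $(|I|-4)t^{m+n-1}X_I$. In case (3) it has degree at most $2$, and the coefficient of $m^2$ is $\frac13\delta_{m+n,1+\epsilon_1}C$. Statement (4) is the second line of \eqref{bracket}.
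\end{proof}

Put $q_i=\prod_{j\ne i}(t-z_j)^4$, so that $q_i(z_i)\ne0$. By Lemma \ref{rules}(1), every multiple of $q_iX_I$ supercommutes with all fields in the variables $z_j$, $j\ne i$. Thus, by taking $q=q_i$, \emph{we can apply rules \textup{(2)--(4)} to the $i$-th factor of a product of fields and leave the other factors unchanged.}

\subsection{A relation for the odd field}

\begin{proposition}\label{relation}
We have $G(z_1)\cdots G(z_k)\equiv0$ for some $k\in\bN$. Moreover, $C$ acts as zero on $M$.
\end{proposition}

\begin{proof}
Let $d=\max_\lambda\dim M_\lambda$, $r=d^2+1$ and $k=6r$. Put $G_n=t^nG$ and $\eta=1+\epsilon_1$, so that $\deg G_n=2n-\eta$. Choose distinct integers $n_1,\ldots,n_k$ whose consecutive triples have sums $\eta,2\eta,\ldots,\eta,2\eta$. This is possible because the first two entries of each triple can be taken as large as we please. Cutting into triples, we have
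\[
G_{n_1}\cdots G_{n_k}=y_1x_1\cdots y_rx_r,\qquad \deg y_i=-\eta,\quad\deg x_i=\eta .
\]
Consider the Capelli element
\[
u=\sum_{\sigma}\sgn(\sigma)\,y_1x_{\sigma(1)}\cdots y_rx_{\sigma(r)},
\]
where $\sigma$ runs over the permutations of $\overline{1,r}$. Its restriction to $M_\lambda$ is an alternating multilinear function of the $r$ maps $x_i:M_\lambda\to M_{\lambda+\eta}$. These lie in a space of dimension less than $r$, so $u$ acts as zero on $M$.

We apply $\ad G(z_1)\cdots\ad G(z_k)$ to $u$. By \eqref{bracket},
\[
B_n(z):=[G(z),G_n]=-z^{n-\epsilon_1}X_\emptyset(z)+z^{n-\eta}\gamma_{\{1\}}(n)C .
\]
First take the word $G_{n_1}\cdots G_{n_k}$ and expand by the Leibniz rule. A term in which two fields act on the same letter is $\equiv0$, because $[G(z_i),B_n(z_j)]\equiv0$. In each remaining term, exactly one field acts on each letter. As fields and letters are odd, the result is
\[
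\equiv(-1)^{k(k-1)/2}\sum_\pi\sgn(\pi)B_{n_1}(z_{\pi(1)})\cdots B_{n_k}(z_{\pi(k)})\equiv(-1)^{k(k-1)/2}\det\big(B_{n_j}(z_i)\big).
\]
Here we used that the even series $B_n(z_i)$ in distinct variables commute modulo $\equiv$, and we write each product in the determinant in increasing order of $i$.

Exchanging two triples is an odd permutation of the letters. Hence the word indexed by $\sigma$ gives the same result multiplied by $\sgn(\sigma)$, and the $r!$ terms of $u$ contribute equally. Therefore
\[
\det\big(B_{n_j}(z_i)\big)\equiv0 .
\]
Apply $\ad((t-z_i)q_iG)$ for $i=k,\ldots,1$. By Lemma \ref{rules}(2), this replaces each $B_n(z_i)$ by $3z_i^{n-\epsilon_1}q_i(z_i)G(z_i)$. So
\[
\det(z_i^{n_j})\,G(z_1)\cdots G(z_k)\equiv0 .
\]
The $n_j$ are distinct, so $\det(z_i^{n_j})$ is a nonzero element of $S_k$. This proves the first assertion.

Finally, apply $\ad((t-z_i)^2q_iG)$ for $i=1,\ldots,k$ to $G(z_1)\cdots G(z_k)\equiv0$. Lemma \ref{rules}(3) gives $C^k\equiv0$, so the scalar $C$ is zero.
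\end{proof}

\subsection{Coinvariants at $t=1$}

We may now regard $M$ as a $\cK$ module.

\begin{proposition}\label{coinv}
There is an integer $m\ge0$ such that $((t-1)^m\cK)M\ne M$.
\end{proposition}

\begin{proof}
The empty product of fields is $\mathrm{id}_M\not\equiv0$. So by Proposition \ref{relation} there is $k\ge0$ such that, with $w=z_{k+1}$,
\[
\Theta:=G(z_1)\cdots G(z_k)\not\equiv0,\qquad \Theta\,G(w)\equiv0 .
\]
Put $S=S_k$ and $f=\prod_{i=1}^k(t-z_i)^4\in S[t]$. Every multiple of $fX_I$ supercommutes with $\Theta$.

We claim that $\Theta X_I(w)\equiv0$ for all $I$. Applying $\ad(fG)$ to $\Theta G(w)$ proves this for $I=\emptyset$, by Lemma \ref{rules}(4). Applying $\ad((t-w)fX_I)$ to $\Theta X_\emptyset(w)$ then proves it for $|I|\ne0,4$, by Lemma \ref{rules}(2). If $|I|=4$, there is some $i\notin I$ because $N\ne4$. We then apply $\ad(fX_{\{i\}})$ to $\Theta X_{I\cup\{i\}}(w)$ and use Lemma \ref{rules}(4) again.

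By the claim, some nonzero $p\in S[t]$ satisfies $p(w)\Theta X_I(w)=0$ for all $I$. Comparing coefficients of the powers of $w$ shows that $p$ lies in the ideal
\[
\cJ=\{g\in S[t]\mid\Theta\cdot(gx)=0\text{ for all }x\in\cK\}
\]
of $S[t]$. For $g\in S[t]$ and $x\in\cK$, formula \eqref{contact} gives
\[
[fX_\emptyset,gx]=g[fX_\emptyset,x]+2fg'x,\qquad g'=\partial g/\partial t .
\]
Since $fX_\emptyset$ commutes with $\Theta$, it follows that $g\in\cJ$ implies $fg'\in\cJ$. By induction $f^jp^{(j)}\in\cJ$ for all $j$. Taking $j=e:=\deg_tp$, we get $sf^e\in\cJ$ for some nonzero $s\in S$.

The $S$-linear map $s\Theta:S\otimes M\to M[[z_1^{\pm1},\ldots,z_k^{\pm1}]]$ therefore factors through
\[
Q=(S\otimes M)\big/(f^e\cK)(S\otimes M).
\]
As $\Theta\not\equiv0$, no nonzero element of $S$ annihilates $Q$. By Lemma \ref{finite}, $Q$ is finitely generated. Let $\fm=(z_1-1,\ldots,z_k-1)\subset S$. If $Q=\fm Q$, then by Nakayama's lemma some element of $1+\fm$ annihilates $Q$, which is impossible. Hence
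\[
0\ne Q/\fm Q=M\big/((t-1)^{4ke}\cK)M.\qedhere
\]
\end{proof}

\section{Main results}\label{results}

We first deal with unbounded modules. The following lemma is stated in \cite{MZ} and proved in \cite{CL2} with the help of a result on Virasoro modules. We give a complete proof.

\begin{lemma}\label{unbounded}
A simple quasifinite $\widehat\cK$ module $M$ that is not bounded is a highest or lowest weight module.
\end{lemma}

\begin{proof}
Let $\Supp(M)\subseteq a+\bZ$, and let $\fg_j$ be the component of degree $j$ of $\widehat\cK$. We have $\dim\fg_j\le2^N$ for $j\ne0$. Suppose that $\dim M_{a-n}$ is unbounded for $n\in\bN$. The case where $\dim M_{a+n}$ is unbounded is the same, with the signs of all degrees reversed.

Choose $n\in\bN$ with $\dim M_{a-n}>2^N\sum_{i=0}^3\dim M_{a+i}$. Then some nonzero $v\in M_{a-n}$ is killed by $\fg_n,\ldots,\fg_{n+3}$. These spaces contain $L_p$ and $L_{p+1}$ for some $p\in\bN$, and an element $t^lX_I$ for each $I$. By \eqref{witt}, the subalgebra generated by $L_p$ and $L_{p+1}$ contains $L_j$ for all large $j$, and $[L_j,t^lX_I]$ is a nonzero multiple of $t^{j+l}X_I$ for all large $j$. Hence, for some $r\in\bN$, the vector $v$ lies in
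\[
E=\{w\in M\mid\fg_jw=0\text{ for all }j\ge r\}.
\]
The vectors killed by $\fg_j$ for all sufficiently large $j$ form a submodule, which must be $M$. As the weight spaces are finite dimensional, $L_p(M_a+M_{a+1})=0$ for all large $p$.

Let $\lambda\in\{a,a+1\}$ and $w\in E\cap M_{\lambda+2p}$ with $p$ large. Then $L_pw=0$ and $L_pL_{-p}w=0$, so
\[
0=[L_p,L_{-p}]w=\Big(-4p(\lambda+2p)+\tfrac13(p^3-p)C\Big)w .
\]
The scalar is a nonzero polynomial in $p$, so $w=0$ for large $p$. Thus the nonzero graded space $E$ has a top weight. Since $E$ is stable under all $\fg_j$ with $j>0$, its vectors of top weight are killed by all these $\fg_j$.
\end{proof}

\begin{theorem}\label{bounded}
Every simple bounded $\widehat\cK$ module $M$ is a quotient of $\cF_a(V,c)$ for some $a,c\in\bC$ and some simple finite dimensional $\so_N$ module $V$.
\end{theorem}

\begin{proof}
Let $\Supp(M)\subseteq a+\Gamma$. By Proposition \ref{relation}, $M$ is a $\cK$ module. Its restricted dual $M^\vee=\bigoplus_\lambda M_\lambda^*$ is bounded, so Proposition \ref{coinv} gives $m$ with $((t-1)^m\cK)M^\vee\ne M^\vee$. For $j=2m+N$ we have
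\[
(t-1)^{j+1}\cK\subseteq\cK^{(j)}\subseteq(t-1)^m\cK .
\]
Hence $M^\vee/\cK^{(j)}M^\vee$ is nonzero, and it is finite dimensional by Lemma \ref{finite} with $S=\bC$. Its dual is the space of vectors killed by $\cK^{(j)}$ in the $\cK$ module
\[
\overline M=\prod_{\lambda\in a+\Gamma}M_\lambda\cong(M^\vee)^* .
\]
This space is therefore a nonzero finite dimensional $\cK^{(0)}$ module. Let $V$ be a simple submodule of it. By Lemma \ref{simple}, $\cK^{(1)}V=0$, the element $Z$ acts on $V$ as a scalar $c$, and $V$ is a simple $\so_N$ module.

The inclusion $V\subseteq\overline M$ extends to a nonzero homomorphism $\varphi:P=\mathrm{Ind}_{\cK^{(0)}}^{\cK}V\to\overline M$. Its components $\varphi_\lambda:P\to M_\lambda$ satisfy
\[
\varphi_\lambda((L_0-\lambda)u)=0,\qquad \varphi_{\lambda+i}(xu)=x\varphi_\lambda(u)
\]
for $u\in P$ and $x\in\cK$ of degree $i$. By \eqref{tensor}, they define a nonzero homomorphism $\cF_a(V,c)\to M$. It is surjective because $M$ is simple.
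\end{proof}

Lemma \ref{unbounded} and Theorem \ref{bounded} together give the classification.

\begin{theorem}[{\cite[Theorem 4.5]{CL2}}]\label{main}
Let $N\in\bN$ with $N\ne4$, and let $\epsilon\in\bZ^N$. Every simple quasifinite $\widehat\cK(N;\epsilon)$ module is a highest weight module, a lowest weight module, or a simple quotient of $\cF_a(V,c)$ for some $a,c\in\bC$ and some simple finite dimensional $\so_N$ module $V$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Apart from the description of $\widehat\cK$, the hypothesis $N\ne4$ is used only for the sets $I$ with $|I|=4$ in the proof of Proposition \ref{coinv}. For $N=4$ we refer to \cite{MMZ}.
\item The proof of Proposition \ref{relation} needs an odd field. So our argument, which does not use Mathieu's theorem for the Virasoro algebra, does not reprove it either.
\end{enumerate}
\end{remark}

\end{document}
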